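# Finite-tension M2/M5 2-branes of the universal hypermultiplet in five dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all Poincaré invariant BPS 2-branes supported by the universal hypermultiplet of ungauged five dimensional $\mathcal N=2$ supergravity. The local solution is given in closed form and includes a real M2/M5 dyon. We then classify the global solutions that go beyond the axion-dilaton truncation, for any number of M2- and M5-branes at arbitrary positions. For one brane of each kind, every global solution of finite tension is supersymmetric and belongs to an explicit two-parameter hypergeometric family. Exactly nine members of this family have monodromy over a ring of imaginary quadratic integers. For exactly six of these it lies in a Picard modular group.

## 1 Introduction

Branes of codimension two are governed by logarithmic harmonic functions, so their simplest solutions break down at a finite distance from the source. For the axion-dilaton, Greene, Shapere, Vafa and Yau [1] cured this by patching the scalars with duality transformations. The 2-branes of five dimensional $\mathcal N=2$ supergravity pose the same problem. They couple to the universal hypermultiplet (UH), and descend from M2-branes and from M5-branes on special Lagrangian cycles [2].

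Emam [3] showed that an ansatz built on one radial harmonic function allows exactly two such 2-branes, one for each kind of M-brane. His solution with both charges needs split-complex axions, so it is not a real configuration of the theory. He also argued that the M5 solution has no real extension with a nonzero four-form.

General conditions for supersymmetry with hypermultiplets were derived in [4], in the form of coupled differential equations. The analogous strings in four dimensions have been obtained from Kähler truncations and from the c-map [5, 6], and their monodromy and global completion were studied in [7, 8]. The truncations of the UH to a complex scalar are hyperbolic planes, each supporting one kind of brane. We know of no earlier global solution containing both.

In this paper we remove the ansatz of [3] and solve the Killing spinor equations in general (§3). This gives all rotationally symmetric BPS 2-branes, including a real dyon that has both solutions of [3] as limits (§4). Our main results are global. In §5 we classify the BPS systems of M2- and M5-branes by pairs of rational functions. In §6 we find every finite-tension solution with one brane of each kind, without assuming supersymmetry. In §7 we impose charge quantization on these.

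Several mathematical ingredients are borrowed. The curves of §3 are the indefinite version of the superminimal surfaces of Eells–Wood and Bryant [9]. Loftin and McIntosh [10] treat them on closed surfaces, and the relevant twistor space is described in [11]. Existence and uniqueness for Toda systems of the type met in §5 follow from Simpson's theory [12]; see in particular Chi [13]. We give a direct proof by the barrier method of [14], since we need the logarithmic terms that distinguish the two branes. For the relation of hypergeometric equations to Hermitian forms, Hodge structures and Toda systems, see [15, 16].

## 2 The universal hypermultiplet in five dimensions

As in [3], we set the graviphoton to zero. After dualizing the four-form $F$ to the axion $a$, the action is

$$S_5=\int\Big[R\star1-\tfrac12 d\sigma\wedge\star d\sigma-e^{\sigma}d\chi\wedge\star d\bar\chi-\tfrac12e^{2\sigma}Da\wedge\star Da\Big],$$

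where $Da=da+\mathrm{Im}(\chi\,d\bar\chi)=e^{-2\sigma}\star F$. A bar always means ordinary complex conjugation. Define

$$u=\frac{e^{\sigma/2}}{\sqrt2}d\chi,\qquad v=\tfrac12(d\sigma-ie^\sigma Da),\qquad \alpha=\tfrac14(\bar v-v).$$

The field equations say that the scalars are a harmonic map into $SU(2,1)/U(2)$, with metric $2(|u|^2+|v|^2)$, and that the Ricci tensor is the pullback of this metric. The supersymmetry variations of [3] read

$$\begin{aligned}\delta\psi^1&=(D+\alpha)\epsilon_1-u\epsilon_2,&\delta\xi_1&=\Gamma^M(v_M\epsilon_1+u_M\epsilon_2),\\ \delta\psi^2&=(D-\alpha)\epsilon_2+\bar u\epsilon_1,&\delta\xi_2&=\Gamma^M(\bar v_M\epsilon_2-\bar u_M\epsilon_1).\end{aligned}\tag{1}$$

We have fixed the orientation-dependent relative sign in $Da$ so that the $SU(2)$ connection in (1) is torsion free.

On $\mathbb C^3$ let $X\cdot Y=X_0Y_2+X_1Y_1+X_2Y_0$ and $\langle X,Y\rangle=X\cdot\bar Y$. The latter has signature $(2,1)$. With $S=e^{-\sigma}+\frac12|\chi|^2+ia$, the vectors

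$$n=\sqrt{e^\sigma/2}\,(1,\chi,-S),\quad e_1=\sqrt{e^\sigma/2}\,(1,\chi,2e^{-\sigma}-S),\quad e_2=(0,1,-\bar\chi)$$

are orthogonal, with squared norms $-1,1,1$. The scalars are equivalent to the line spanned by $n$. Using $dS-\bar\chi d\chi=-2e^{-\sigma}v$, one finds

$$dn=2\alpha n+ve_1+ue_2,\quad de_1=-2\alpha e_1+ue_2+\bar vn,\quad de_2=-\bar ue_1+\bar un.\tag{2}$$

The charges of a 2-brane are the axion shifts along a counterclockwise loop around it. These shifts act by

$$T(c,s)=\begin{pmatrix}1&0&0\\c&1&0\\-s&-\bar c&1\end{pmatrix},\qquad 2\,\mathrm{Re}\,s=|c|^2.\tag{3}$$

Every unipotent element of $SU(2,1)$ is conjugate to one of these. There are three nontrivial classes:

- **M5:** $c\neq0$. Then $\chi$ shifts, $T$ is a single Jordan block, and its only eigenline is null.
- **M2:** $c=0$ and $\mathrm{Im}\,s>0$. Only $a$ shifts. The matrix $N=T-1$ has rank one and null image, and $\langle iNX,X\rangle\ge0$.
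- **Anti-M2:** the same with the opposite sign.

## 3 The Killing spinor equations and their general solution

The general metric with (Poincaré)$_3$ invariance is

$$ds^2=e^{2W}\eta_{ab}dx^adx^b+e^U|dz|^2,\qquad z=x^3+ix^4=re^{i\theta},\tag{4}$$

with $W$, $U$ and the scalars depending on $z,\bar z$. We write $\partial=\partial/\partial z$ and $\tilde df=\partial f\,dz-\bar\partial f\,d\bar z$.

Along the brane, integrability of $\delta\psi=0$ gives $|dW|^2\Gamma_{ab}\epsilon=0$. We may therefore set $W=0$, and $\epsilon$ is independent of $x^a$. The two eigenspaces of $\Gamma_{\hat3\hat4}$ decouple in (1) and are related by the symplectic Majorana condition. It is thus enough to take $\Gamma^z\epsilon=0$, where $D=d-\varpi$ with $\varpi=\frac14\tilde dU$.

Each of the two remaining spinor components is a doublet $\eta$ obeying

$$d\eta_1=(\varpi-\alpha)\eta_1+u\eta_2,\qquad d\eta_2=(\varpi+\alpha)\eta_2-\bar u\eta_1.\tag{5}$$

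The hyperino equations say that

$$\lambda_1=\bar v\eta_2-\bar u\eta_1,\qquad\lambda_2=v\eta_1+u\eta_2$$

are proportional to $dz$. One nonzero solution gives four real supersymmetries. Its norm is constant, and we set it to one.

Consider the orthonormal basis $X=\eta_2e_1-\eta_1e_2$, $Y=\bar\eta_1e_1+\bar\eta_2e_2$ of $n^\perp$. By (2), equation (5) is equivalent to

$$dX=(\varpi-\alpha)X+\lambda_1n,\qquad dY=-(\varpi+\alpha)Y+\bar\lambda_2n.\tag{6}$$

So $X$ is proportional to a holomorphic vector $P$, and $Y$ to an antiholomorphic vector $\bar Q$, with

$$P\cdot Q=P'\cdot Q=0,\qquad H_1\equiv P\cdot\bar P>0,\qquad H_2\equiv Q\cdot\bar Q>0.\tag{7}$$

Put $\hat X=P/\sqrt{H_1}=e^{i\varphi_1}X$, $\hat Y=\bar Q/\sqrt{H_2}=e^{i\varphi_2}Y$ and $\beta_i=\frac12\tilde d\ln H_i$. Holomorphy gives $\langle d\hat X,\hat X\rangle=\beta_1$ and $\langle d\hat Y,\hat Y\rangle=-\beta_2$. Comparison with (6) yields

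$$\tilde d(\ln H_1H_2-U)=2i\,d(\varphi_1-\varphi_2).$$

Hence $\ln H_1H_2-U$ is harmonic. After a holomorphic rescaling of $P$ we have $\varphi_1=\varphi_2=\varphi$ and

$$ds^2=\eta_{ab}dx^adx^b+H_1H_2|dz|^2,\qquad n\cdot\bar P=n\cdot Q=0.\tag{8}$$

Conversely, let holomorphic $P,Q$ satisfy (7), and define the fields by (8). The orthonormal basis $(\hat X,\hat Y)$ of $n^\perp$ equals $e^{i\varphi}(X,Y)$ for a unit doublet $\eta$, fixed up to sign. Holomorphy and (7) give $\langle dX,Y\rangle=0$ and $\lambda_i\propto dz$. The difference of $\langle dX,X\rangle$ and $\langle dY,Y\rangle$ is $\beta_1+\beta_2=2\varpi$, and their sum is $-2\alpha$ by (2). This recovers (6).

With $\hat n=e^{-2i\varphi}n$, $\hat\lambda_1=e^{3i\varphi}\lambda_1$ and $\hat\lambda_2=e^{-3i\varphi}\lambda_2$, the frame obeys

$$\begin{aligned}d\hat X&=\beta_1\hat X+\hat\lambda_1\hat n,\qquad d\hat Y=-\beta_2\hat Y+\bar{\hat\lambda}_2\hat n,\\ d\hat n&=(\beta_2-\beta_1)\hat n+\bar{\hat\lambda}_1\hat X+\hat\lambda_2\hat Y.\end{aligned}\tag{9}$$

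Here and in §5, $j$ denotes the index other than $i$. The integrability conditions of (9) are $d\hat\lambda_i=(2\beta_i-\beta_j)\wedge\hat\lambda_i$ and $d\beta_i=\hat\lambda_i\wedge\bar{\hat\lambda}_i$. The first says that $\hat\lambda_i=A_i\sqrt{H_j}\,dz/H_i$ with $A_i$ holomorphic. The second is the Toda system

$$-\partial\bar\partial\ln H_i=\rho_i,\qquad\rho_i\equiv|A_i|^2\frac{H_j}{H_i^2}.\tag{10}$$

Any positive solution of (10) can therefore be integrated to a pair (7), which fixes the scalars up to $SU(2,1)$. The rescaling $(P,Q)\to(g_1P,g_2Q)$ leaves the scalars unchanged and multiplies $A_i$ by $g_i^2/g_j$.

The field equations follow. The differential of the scalars is $\bar\lambda_1X+\lambda_2Y$, so the pulled-back metric is $2(\rho_1+\rho_2)|dz|^2$. By (10) this equals the Ricci tensor $-2\partial\bar\partial U|dz|^2$. The first integrability condition makes each of the two terms covariantly closed. Each has a definite type, so it is also co-closed, and the map is harmonic.

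> **Local solutions.** The BPS 2-branes of the UH are locally exactly the configurations (8), with $P,Q$ holomorphic and subject to (7).

If $\rho_1$ or $\rho_2$ vanishes identically, then $n$ is orthogonal to a fixed positive vector. The solution is then dual to an axion-dilaton string of the kind studied in [1]. We call all other solutions *nondegenerate*. Any solution with an M5 monodromy is nondegenerate.

## 4 Explicit fields and a real dyon

The constraints (7) can be solved freely. After an $SU(2,1)$ rotation if necessary, we can write locally $P\propto(1,f_1,p_1)$ and $Q\propto(1,f_2,p_2)$, where

$$p_1=-\int f_2\,df_1,\qquad p_2=-p_1-f_1f_2 .$$

Let $h_i=|f_i|^2+2\,\mathrm{Re}\,p_i$, so that $h_1+h_2=|f_1-\bar f_2|^2$. The conditions on $n$ in (8) read $S=\bar p_1+\chi\bar f_1=p_2+\chi f_2$. Solving them gives

$$e^\sigma=\frac2{h_1}+\frac2{h_2},\quad\chi=\frac{h_2f_1+h_1\bar f_2}{h_1+h_2},\quad a=\mathrm{Im}(\chi\bar f_1-p_1),\quad e^U=|f_0|^2h_1h_2.\tag{11}$$

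The holomorphic functions $f_0\ne0$, $f_1$ and $f_2$ are arbitrary, and the solution exists wherever $h_1,h_2>0$.

Now suppose that $U$ is radial and that rotations act on the nonconstant scalars by $e^{\theta\Lambda}$, with $\Lambda\in su(2,1)$. The scalars determine the lines of $P$ and $\bar Q$, so these rotate in the same way. Holomorphy then gives, up to normalization,

$$P=e^{-i\Lambda\ln z}P_*,\qquad\bar Q=e^{i\Lambda\ln\bar z}\bar Q_*,\qquad e^U\propto r^{2\gamma}H_1H_2,\tag{12}$$

with $\gamma$ constant. The constraints reduce to $\langle P_*,\bar Q_*\rangle=\langle\Lambda P_*,\bar Q_*\rangle=0$. In other words, $P_*$ and $\bar Q_*$ are orthogonal eigenvectors of the projection of $\Lambda$ to $n^\perp$ at $z=1$. Such vectors always exist. Thus (12) lists all rotationally symmetric BPS 2-branes, and every $\Lambda$ occurs with every value of the scalars at $z=1$.

As an example, let $H=h+q\ln r$ and take

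$$f_1=-f_2=\sqrt2(H+iq\theta),\qquad p_1=(H+iq\theta)^2+2\mu,$$

with $h,q,\mu$ real. Then $h_{1,2}=4(H^2\pm\mu)$, and (11) becomes

$$\begin{aligned}ds^2&=\eta_{ab}dx^adx^b+(H^4-\mu^2)|dz|^2,&e^{\sigma}&=\frac{H^2}{H^4-\mu^2},\\ \chi&=\sqrt2\Big(iq\theta-\frac\mu H\Big),&\star F&=\frac{4\mu qH^3}{(H^4-\mu^2)^2}\,d\theta.\end{aligned}\tag{13}$$

At $\mu=0$ this is the M5 solution of [3]. To recover the M2 solution, put $\mu=L^2$ and $H=L+\tilde H/4L$, and let $L\to\infty$. Then $e^{-\sigma}\to\tilde H$, $d\chi\to0$ and $e^U/L^2\to\tilde H$.

A real extension of the M5 solution with $F\neq0$ therefore exists. The obstruction described in [3] is avoided because $\sigma$ and $\chi$ are deformed together with $F$. However, (13) is singular at $H^2=|\mu|$. We now turn to solutions that are singular only at the branes.

## 5 Global systems of 2-branes

We call a solution *global* if its transverse space is a compact connected Riemann surface with finitely many punctures, away from which the fields are smooth and the scalars are patched by $SU(2,1)$. At a puncture $w=0$, put $t=-\ln|w|^2$. We require $U=\gamma\ln|w|^2+o(t)$ in the coordinate $w$, with one of two behaviours:

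- a **core** has $\gamma=0$ and nontrivial unipotent monodromy, as at $r=0$ in the two real solutions of [3];
- an **end** has $\gamma\le-1$, so that it is conical or cylindrical up to subleading factors.

The solution is *open* if it has an end, and *closed* otherwise. We measure the tension by the integrated Gaussian curvature $\delta$, which is proportional to the scalar energy. In this section all solutions are nondegenerate and locally supersymmetric.

### 5.1 Behaviour at a puncture

Away from the zeros of $A_i$, (10) gives $\partial\bar\partial\ln\rho_i=2\rho_i-\rho_j$. This is at least $\rho_i$ wherever $\rho_i\geq\rho_j$. Ahlfors' Schwarz lemma, applied to $\max(\rho_1,\rho_2)$ on the punctured unit disc, then gives

$$\rho_i\le\frac{2}{|w|^2t^2}.\tag{14}$$

In particular the tension is finite.

Let $G_i$ be the logarithmic potential of $2\rho_i-\rho_j$ on $|w|<\frac12$. Splitting its integral at the radii $|w|/2$ and $2|w|$ and using (14) shows that $w\partial G_i\to0$. The function $\rho_ie^{-G_i}$ is locally the squared modulus of a holomorphic function. It is single valued and bounded by a power of $|w|$, so it equals $|w|^{2m_i}$ times the squared modulus of a function holomorphic and nonzero at $0$. Hence

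$$w\partial\ln\rho_i\to m_i\ge-1.\tag{15}$$

It follows that $\rho_i$ has finitely many zeros. At an ordinary point we let $m_i$ be the order of vanishing of $A_i$.

Since $U+G_1+G_2$ is harmonic, we also have $w\partial U\to\gamma$. For genus $g$, the Gauss–Bonnet theorem gives

$$0<\delta=2\pi\Big(2-2g+\sum\gamma\Big).\tag{16}$$

The surface is therefore a sphere with at most one end.

To find the monodromy, eliminate $\hat n$ and $\hat Y$ from (9):

$$\Big(\partial-\partial\ln\frac{A_1A_2}{H_2}\Big)\Big(\partial-\partial\ln\frac{A_1H_2}{H_1}\Big)\big(\partial-\partial\ln H_1\big)P=0.\tag{17}$$

The expanded operator is monic and annihilates three independent holomorphic functions, so its coefficients are meromorphic. The vector $Q$ obeys the same equation with $1\leftrightarrow2$.

Near the puncture, rescale $P,Q$ so that $A_i=w^{m_i}$. Then $H_i$ is single valued and $w\partial\ln H_i\to0$. On a fixed annulus the functions $\ln H_i(\varepsilon w)-\ln H_i(\varepsilon)$ therefore tend to zero in $C^1$ as $\varepsilon\to0$. By (10), (14) and elliptic regularity, they do so with all derivatives. So (17) is Fuchsian at $w=0$, with exponents

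$$0,\qquad m_1+1,\qquad m_1+m_2+2.\tag{18}$$

Its monodromy agrees with that of the scalars up to a phase. At a core, the $m_i$ are consequently integers.

### 5.2 Reduction to rational functions

Place the end at $z=\infty$. In the closed case, place there an ordinary point with $m_1=m_2=0$. Define

$$A_i=\prod_{p\in\mathbb C}(z-p)^{m_i(p)},\qquad k_i=-\deg A_i .$$

These are rational functions whose finite poles are simple. Define $H_i$ by $\rho_i=|A_i|^2H_j/H_i^2$. The $H_i$ are smooth and positive away from the cores and solve (10). By (15),

$$\ln H_i=o(t)\ \text{ at the cores},\qquad\ln H_i=-\tau_i\ln|z|^2+o(\ln|z|)\ \text{ at }\infty.\tag{19}$$

Integrating (10) gives $\pi\tau_i=\int\rho_i\,dx^3dx^4$. Together with (15) at infinity, this yields

$$\tau_i>0,\qquad\nu_i\equiv m_i(\infty)+1=k_i-1-2\tau_i+\tau_j\ge0.\tag{20}$$

The function $U-\ln H_1H_2$ extends harmonically over $\mathbb C$ with at most logarithmic growth, so it is constant. Hence $\delta=2\pi(\tau_1+\tau_2)$, and

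$$\text{open: }\ \tau_1+\tau_2\le1,\qquad\quad\text{closed: }\ \tau_1+\tau_2=2,\ \ \nu_1=\nu_2=1.\tag{21}$$

### 5.3 Uniqueness and existence

Let $H_i$ and $\tilde H_i$ solve (10) and (19) with the same data. Then $\psi_i=\ln(\tilde H_i/H_i)$ satisfies

$$\partial\bar\partial\psi_i=\tilde\rho_i\big(e^{2\psi_i-\psi_j}-1\big).$$

Put $\Psi=\max(\psi_1,\psi_2,0)$. Near a point where $\Psi=\psi_i>0$ the right side is nonnegative, so $\Psi$ is subharmonic. It is $o(t)$ at the punctures, so it extends to the sphere and is constant. If the constant were positive, then at a point with $A_1A_2\ne0$ some $\psi_i$ would have both a maximum and a positive Laplacian. Thus $\Psi=0$, and exchanging the two solutions gives $H_i=\tilde H_i$.

For existence, take any data obeying (20). Call the index $i$ *active* at a pole of $A_i$, and at infinity if $\nu_i=0$. At each pole and at infinity set

$$(l_1,l_2)=(2,2),\ (1,0),\ (0,1),\ (0,0)$$

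according as both indices, only the first, only the second, or neither is active. Choose smooth positive trial functions $\hat H_i$, equal to $t^{l_i}$ near the poles and to $|z|^{-2\tau_i}t^{l_i}$ near infinity. Define the densities

$$\hat\rho_i=|A_i|^2\hat H_j/\hat H_i^2,\qquad R_i=-\partial\bar\partial\ln\hat H_i,\qquad\text{so that }\int R_i=\pi\tau_i.$$

Where $i$ is active, $l_j-2l_i=-2$, so $\hat\rho_i$ is comparable to $R_i=l_i/(|w|^2t^2)$. Where it is not, $R_i=0$ and $\hat\rho_i\in L^p$ for some $p>1$.

Since $\tau_i>0$, we can choose a density $\tilde R_i$ that is comparable to $\hat\rho_i$ everywhere, equals $R_i$ in small neighbourhoods of the active points, and has integral $\pi\tau_i$. Then $R_i-\tilde R_i$ lies in $L^p$ and has integral zero, so it has a bounded potential on the sphere. Absorbing this potential into $\ln\hat H_i$, we may assume that $R_i\geq0$ and $\hat\rho_i=B_iR_i$, with $e^{-M}\le B_i\le e^M$ for some constant $M$.

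With $H_i=\hat H_ie^{-\phi_i}$, the system (10) becomes

$$\partial\bar\partial\phi_i=R_i\big(B_ie^{2\phi_i-\phi_j}-1\big).$$

The right side is nonincreasing in $\phi_j$, and the constants $(-M,-M)$ and $(M,M)$ are a subsolution and a supersolution. Monotone iteration with zero boundary values gives a solution with $|\phi_i|\le M$ on each member of a smooth exhaustion. By interior estimates, a subsequence converges to a solution with the same bound. Thus $H_i$ is comparable to $\hat H_i$.

In the open case $H_1H_2\geq\mathrm{const}\,|z|^{-2}$, so the end is at infinite distance. In the closed case, $|z|^{2\tau_i}H_i$ is bounded above and below near $w=1/z=0$ and solves (10) there with regular coefficients. The point at infinity is then smooth.

The coefficients of (9) are single valued, so the frame returns to itself up to the $SU(2,1)$ monodromy. The Killing spinor is therefore defined globally up to sign. These signs select the spin structure on the punctured surface.

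### 5.4 The types of the cores

By uniqueness, the solution is smooth at any finite point where neither $A_i$ has a pole. At a common pole the exponents (18) are $(0,0,0)$. The monodromy is a single Jordan block, so the core is an M5-brane, with $e^U\sim t^4$.

At a pole of $A_1$ alone, $P$ has exponents $(0,0,m_2+1)$, so the monodromy is unipotent and nontrivial. The exponents of $Q$ are $(0,m_2+1,m_2+1)$. Hence $\bar Q$ has an invariant limit, whose norm is positive because $l_2=0$. This forces $c=0$ in (3). Writing $P=(1+N\ln w/2\pi i)\tilde P$ with $\tilde P$ holomorphic, we get

$$H_1=\frac t{2\pi}\langle iN\tilde P,\tilde P\rangle+O(1).$$

Since $H_1\to+\infty$, the core is an M2-brane, with $e^U\sim t$. The exchange $P\leftrightarrow Q$ sends $(a,\chi)$ to $(-a,\bar\chi)$, so a pole of $A_2$ alone is an anti-M2-brane.

> **Global solutions.** Up to $SU(2,1)$, the choice of $z$ and the scale of the transverse metric, nondegenerate global BPS solutions correspond one to one to pairs of monic rational functions $A_1,A_2$ with simple finite poles, together with numbers $\tau_1,\tau_2$ obeying (20) and (21). Common poles are M5-branes, poles of $A_1$ alone are M2-branes, and poles of $A_2$ alone are anti-M2-branes. The tension is $\delta=2\pi(\tau_1+\tau_2)$.

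Let $N_5,N_+,N_-$ count the three kinds of core. Then $k_1\le N_5+N_+$ and $k_2\le N_5+N_-$, and all smaller values are reached by adding zeros.

In the open case, (20) and (21) imply $k_i\ge1$ and $k_1+k_2\ge3$. Conversely, $k=(2,1)$ is realized by $\tau=(\frac23,\frac13)$, and likewise with the indices exchanged. In the closed case the conditions are equivalent to $k_i=3\tau_i\ge1$ and $k_1+k_2=6$.

A nondegenerate BPS solution with prescribed cores at arbitrary distinct positions therefore exists if and only if

$$N_5+N_\pm\ge1,\qquad 2N_5+N_++N_-\ge\begin{cases}3&\text{(open)},\\6&\text{(closed)}.\end{cases}\tag{22}$$

## 6 The global solution with one M2- and one M5-brane

### 6.1 The explicit solution

Put the M5-brane at $z=0$ and the M2-brane at $z=1$. By §5.4, a BPS solution must be open with $k=(2,1)$. Thus $A_1=1/(z(z-1))$ and $A_2=1/z$.

The exponents of (17) are $(0,0,0)$ at $0$ and $(0,0,1)$ at $1$. At infinity they are $(b_1,b_2,b_3)=(\tau_1,\,1-\tau_1+\tau_2,\,1-\tau_2)$. The conditions (20) and (21) become

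$$0<b_1\le b_2\le b_3<1,\qquad b_1+b_2+b_3=2.\tag{23}$$

A Fuchsian operator with these exponents has one accessory parameter $C$. It is

$$(z\partial)^3-z\prod_{j=1}^3(z\partial+b_j)+\frac{Cz}{1-z}.$$

The M2 monodromy leaves two solutions holomorphic at $z=1$. They cannot both vanish there, since no exponent exceeds one. Hence $C=0$, and the equation is that of ${}_3F_2(b_1,b_2,b_3;1,1;z)$. A basis of solutions is defined by

$$\sum_{m\ge0}\frac{\prod_j\Gamma(b_j+m+\varepsilon)}{\Gamma(1+m+\varepsilon)^3}\,z^{m+\varepsilon}=y_0+y_1\varepsilon+y_2\varepsilon^2+O(\varepsilon^3).\tag{24}$$

The function $H_1$ is a monodromy invariant Hermitian form in the $y_j$. The monodromy $T_0$ at the origin multiplies (24) by $e^{2\pi i\varepsilon}$, so multiplication by $\varepsilon$ is self-adjoint. This gives $H_1=\sum c_{j+k}y_j\bar y_k$, with real coefficients and $c_3=c_4=0$.

Since $\sum b_j=2$, the coefficients in (24) are $1/m+O(1/m^2)$, uniformly for small $\varepsilon$. So $y_0$ diverges as $z\to1$, while $y_1$ and $y_2$ stay bounded and are therefore holomorphic there. The monodromy $T_1$ thus changes only $y_0$. The image of $T_1-1$ is null, so $c_0=0$. The signature requires $c_2>0$, and we normalize $c_2=1$ and write $c_1=\kappa$.

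We may now take $P=(y_0,y_1,y_2+\kappa y_1)$. In this basis

$$T_0=T(c,s),\qquad T_1=\begin{pmatrix}1&0&-iq\\0&1&0\\0&0&1\end{pmatrix},\qquad q>0,\tag{25}$$

with $c=2\pi i$ and $s=2\pi^2-2\pi i\kappa$. The trace of the monodromy around both branes is

$$\Theta\equiv\mathrm{tr}\,T_0T_1=3+iqs=\sum_je^{-2\pi ib_j}=3-2\sum_j\sin^2\pi b_j+4i\prod_j\sin\pi b_j.\tag{26}$$

This fixes $\kappa$. Finally, (7) makes $Q$ proportional to the cross product of $P$ and $P'$. That product has squared norm $\rho_1H_1^2=|A_1|^2H_2$, which fixes the factor. The solution is (8), with

$$\boxed{\begin{gathered}P=(y_0,\ y_1,\ y_2+\kappa y_1),\qquad\kappa=-\frac{\pi\sum_j\sin^2\pi b_j}{2\prod_j\sin\pi b_j},\\ Q\cdot Z=z(z-1)\det(P,P',Z)\quad\text{for all }Z\in\mathbb C^3.\end{gathered}}\tag{27}$$

By §5, $H_1$ and $H_2$ are positive on all of $\mathbb C\setminus\{0,1\}$.

### 6.2 Uniqueness without supersymmetry

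Consider now any global solution of the field equations of the form (4), with finite tension and exactly these two cores. The Einstein equations along the brane make $e^{3W}$ a positive harmonic function on a punctured compact surface, so $W$ is constant.

The remaining Einstein equations make $U$ superharmonic. Its circular mean at a puncture is then concave in $\ln|w|$, with limiting slope $2\gamma$, and (16) still holds. We may therefore work on $\mathbb C\setminus\{0,1\}$.

We use one elementary fact: a subharmonic function with finite Dirichlet integral on this surface is harmonic. To see this, integrate its Laplacian against logarithmic cutoffs whose Dirichlet integrals tend to zero.

Each of $T_0$ and $T_1$ fixes a unique null line. If the lines coincided, both matrices could be put in the form (3). Then $\sigma$ would be single valued, and it satisfies $\Delta\sigma=e^\sigma|d\chi|^2+e^{2\sigma}|Da|^2$. The fact above would force $\chi$ and $a$ to be constant, contradicting the monodromy.

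The lines are thus distinct, and we can bring the pair to the form (25), with $c\ne0$. A diagonal conjugation sets $c=2\pi i$. The pair is then determined by $\Theta=3+iqs$, and $\mathrm{Im}\,\Theta=q|c|^2/2>0$.

Suppose $T_0T_1$ had an eigenvalue off the unit circle. It would move every point of the target by at least some $\ell>0$, and the energy at large $r$ would diverge at least like $\ell^2\int dr/r$. The eigenvalues are therefore $e^{-2\pi ib_j}$, with $0\le b_j<1$ and $\sum b_j\in\mathbb Z$. The inequality

$$0<\mathrm{Im}\,\Theta=4(-1)^{\sum b_j}\prod_j\sin\pi b_j$$

now gives (23). Our solution has the same monodromy as one of the solutions (27).

The distance between the two scalar configurations is then single valued, with finite Dirichlet integral. For two harmonic maps into a complete simply connected space of strictly negative curvature, this distance is subharmonic. It can be a nonzero constant only if both maps have rank at most one [17].

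In our case the distance is harmonic by the fact above. Being nonnegative, it is constant. Since (27) has rank two, the constant is zero. The metrics then agree up to scale, as in §5.2.

> **The M2/M5 pair.** Every global solution of finite tension whose cores are one M2-brane and one M5-brane is half-BPS. Up to $SU(2,1)$, coordinates and scale, it is given by (8) and (27), for a unique $b$ in (23). Every such $b$ occurs, with tension $\delta=2\pi(1+b_1-b_3)$.

The matrices (25) have no common proper invariant subspace, and $\Theta$ is not real. The monodromy therefore preserves neither a complex nor a real hyperbolic plane. No duality transformation takes these solutions into a truncation of the UH.

## 7 Quantization of the M-brane charges

Let $\mathcal O_d$ be the ring of integers of $\mathbb Q(\sqrt{-d})$. For type IIA theory on a rigid Calabi–Yau threefold with complex multiplication by $\mathcal O_d$, the duality group of the UH has been conjectured to be the Picard modular group $PU(2,1;\mathcal O_d)$ [18]. This consists of the unitary matrices for our form with entries in $\mathcal O_d$, modulo scalars.

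More generally, call a solution (27) *integral* if $T_0$ and $T_1$ preserve an $\mathcal O_d$-lattice in $\mathbb C^3$ for some $d$. This requires $\Theta\in\mathcal O_d$. The condition is also sufficient, since conjugation by $\mathrm{diag}(1,1/c,-iq)$ turns (25) into

$$\begin{pmatrix}1&0&0\\1&1&0\\\Theta-3&\Theta-\bar\Theta&1\end{pmatrix},\qquad\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.$$

An element of $SU(2,1)$ with trace $\Theta$ has all its eigenvalues on the unit circle exactly when [19]

$$|\Theta|^4-8\,\mathrm{Re}\,\Theta^3+18|\Theta|^2-27\le0 .$$

By §6, the solutions correspond one to one to the points of this region with $\mathrm{Im}\,\Theta>0$. Integrality means that $I=2\,\mathrm{Re}\,\Theta$ and $J=|\Theta|^2$ are integers. We must therefore solve

$$J^2+(12I+18)J-4I^3-27\le0,\qquad I^2/4<J\le9 .$$

For $I=-5,-4$ the quadratic has no real roots. For $I=2,3,4,5$ it is increasing, and already positive at the smallest allowed values $J=2,3,5,7$. The remaining cases give

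$$(I,J)=(-3,9),\ (-2,2),\ (-2,3),\ (-2,4),\ (-2,5),\ (-1,1),\ (-1,2),\ (0,1),\ (1,1).$$

The corresponding solutions are as follows.

| $d$ | $\Theta$ | $(b_1,b_2,b_3)$ | $\delta/2\pi$ | $c$ |
|---|---|---|---|---|
| 1 | $i$ | $(3/8,\ 3/4,\ 7/8)$ | $1/2$ | $1+i$ |
| 1 | $-1+i$ | $(1/2,\ 7/12,\ 11/12)$ | $7/12$ | $1+i$ |
| 1 | $-1+2i$ | $(1/2,\ 3/4,\ 3/4)$ | $3/4$ | $2$ |
| 2 | $-1+i\sqrt2$ | $(1/2,\ 5/8,\ 7/8)$ | $5/8$ | $i\sqrt2$ |
| 7 | $(-1+i\sqrt7)/2$ | $(3/7,\ 5/7,\ 6/7)$ | $4/7$ | $1$ |
| 3 | $3(-1+i\sqrt3)/2$ | $(2/3,\ 2/3,\ 2/3)$ | $1$ | $i\sqrt3$ |
| 3 | $-1+i\sqrt3$ | $(1/2,\ 2/3,\ 5/6)$ | $2/3$ | – |
| 3 | $(-1+i\sqrt3)/2$ | $(5/12,\ 2/3,\ 11/12)$ | $1/2$ | – |
| 3 | $(1+i\sqrt3)/2$ | $(1/3,\ 5/6,\ 5/6)$ | $1/2$ | – |

In the first six rows, take the listed $c$, together with $q=\sqrt d$ and $s=(\Theta-3)/(i\sqrt d)$. Then $s\in\mathcal O_d$ and $2\,\mathrm{Re}\,s=|c|^2$, so both matrices (25) lie in the Picard modular group.

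The last three rows cannot be conjugated into it. An M2 monodromy in that group has $NX=-iq\langle X,e\rangle e$, with $e\in\mathcal O_3^3$ primitive. The form is unimodular, so $iq$ is a purely imaginary element of $\mathcal O_3$, hence a multiple of $i\sqrt3$. Then $\Theta=3+\mathrm{tr}(T_0N)$ is divisible by $i\sqrt3$, whereas $J=4,1,1$ in these rows.

> **Quantized pairs.** Exactly nine of the finite-tension M2/M5 pairs are integral, and they occur only for $d=1,2,3,7$. Exactly six have monodromy conjugate into a Picard modular group.

Closed integral solutions also exist. For $b=(\frac23,\frac23,\frac23)$ we have $m_i(\infty)=-1$. Pull the scalars back by a rational map of degree two that is unbranched over $0,1,\infty$. The exponents $(m_1,m_2)$ become $(-1,-1)$ at four points, $(-1,0)$ at two points, and $(1,1)$ at the two ramification points. Hence $k=(4,2)$. By §5 these are the scalars of a closed solution with four M5-branes and two M2-branes, whose monodromy lies in $PU(2,1;\mathcal O_3)$.

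## 8 Conclusion

The two real 2-branes of [3] belong to a family governed by free holomorphic functions, and the real dyon (13) connects them. Globally, they describe the cores of the systems classified in §5. For one core of each kind, finite tension already implies supersymmetry, and the solution is (27). Integrality then leaves nine possibilities.

These results concern the classical two-derivative theory, and the physical role of the Picard modular groups remains conjectural. The solutions lift to eleven dimensions patch by patch, but we have not given the duality transformations between the patches a geometric meaning. We have also classified integral monodromy only for the M2/M5 pair. Doing so for the closed systems in (22) would give the UH counterpart of the classification of elliptic K3 surfaces. A further problem is to extend §5 to $h_{2,1}\neq0$.
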